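\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Spliced paths and the generalized Langevin equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
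We give a short proof of the uniqueness theorem of Herzog, Mattingly and Nguyen for stationary solutions of the generalized Langevin equation, over its full range of decay and growth exponents. We attach the past of one solution to the future of another and compare backward and forward time averages. No hypoellipticity, moment estimate, global existence theory or ergodic decomposition is needed. The original proof uses a bound on the derivative of the memory kernel that does not follow from its stated hypotheses. We assume a weaker form of this bound, and we show by a counterexample that the theorem is false if the bound is simply omitted.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
This note concerns stationary solutions of the generalized Langevin equation
\begin{equation}\label{eq:GLE}
\begin{aligned}
dx(t)&=v(t)\,dt,\\
dv(t)&=\Big[-v(t)-U'(x(t))-\int_{-\infty}^tK(t-r)v(r)\,dr+F(t)\Big]dt+\sqrt2\,dW(t).
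\end{aligned}
\end{equation}
Here $x$ and $v$ are the position and velocity of a particle on the line, $U$ is a potential and $K$ is a memory kernel. The forcing consists of a Brownian motion $W$ and an independent centered Gaussian process $F$ with
\begin{equation}\label{eq:cov}
\E[F(t)F(s)]=K(|t-s|).
\end{equation}

If $K$ is a finite sum of exponentials, auxiliary variables turn \eqref{eq:GLE} into a uniquely ergodic diffusion \cite{OP}. Certain infinite sums decay like $t^{-\alpha}$, and for these uniqueness was proved in \cite{GHMN} when $\alpha>1$. Herzog, Mattingly and Nguyen \cite{HMN} worked directly on path space and reached $\alpha>1/2$. Their main result, \cite[Theorem 4.3]{HMN},\footnote{All references to the text of \cite{HMN} are to the arXiv version.} concerns confining $C^3$ potentials and nonnegative $C^1$ kernels such that
\begin{equation}\label{eq:HMN}
\widetilde K(t):=\sup_{s\ge0}\frac{K(t+s)}{K(s)}\ \text{ is finite and continuous},\qquad K(t)=O(t^{-\alpha}).
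\end{equation}
It asserts that for each $0<\varrho<\alpha-1/2$, at most one stationary solution satisfies, almost surely, $\int_{-\infty}^0K(-r)|v(r)|\,dr<\infty$ and
\begin{equation}\label{eq:growth}
\sup_{r\le0}\frac{|x(r)|}{1+|r|^\varrho}<\infty .
\end{equation}

The proof in \cite{HMN} reduces to ergodic solutions and compares two pasts with the same endpoint. To find such pasts, it shows that the law of $(x(0),v(0))$ given $F$ is equivalent to Lebesgue measure. That step uses H\"ormander's theorem and a truncated equation. Removing the truncation requires energy estimates, which in turn use a chaining bound for $F$.

We avoid all of these steps. Given two stationary solutions $x_1,x_2$ with the same $F$, we write down a path $y$ that equals $x_2$ before time $0$ and $x_1$ after time $1$. One application of Girsanov's theorem shows that $y$ has every almost sure property of $x_2$. In particular, its backward and forward time averages agree. The former are those of $x_2$ and the latter are those of $x_1$, so the two solutions have the same law.

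\subsection{The hypothesis on the kernel}
The statement of \cite[Theorem 4.3]{HMN} needs one correction. Its proof relies on the bound
\begin{equation}\label{eq:Kprime}
K'(t)=O(t^{-\alpha-1+\eps})\quad\text{for every }\eps>0,
\end{equation}
which is inferred from \eqref{eq:HMN} by l'H\^opital's rule at the start of \cite[Section 5]{HMN}. The inference is not valid, as $K(t)=(2+\cos t)(1+t)^{-\alpha}$ shows. No other argument can close the gap: Proposition~\ref{prop:counter} shows that \emph{under \eqref{eq:HMN} alone the theorem is false}, already for $U(x)=x^2/2$, $\alpha=2$ and $\varrho=4/3$.

We therefore prove the theorem under an integrated form of \eqref{eq:Kprime}, for all $\alpha>1/2$ and all $0<\varrho<\alpha-1/2$. This covers every kernel that satisfies \eqref{eq:HMN} and \eqref{eq:Kprime}, and every eventually monotone kernel that satisfies \eqref{eq:HMN}. For the remaining kernels in \eqref{eq:HMN}, the same proof gives uniqueness with \eqref{eq:growth} replaced by a square integrability condition.

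\subsection{Related arguments}
Comparing forward and backward averages is Hopf's argument \cite{Hopf}. The use of Girsanov's theorem to compare different pasts goes back to \cite{EMS}. Square integrability of the influence of the past is the uniqueness criterion of \cite[Theorem 2]{BM} for elliptic equations with memory, where the proof also passes through Lebesgue measure; see \cite{JO} for a discrete analogue. Steering position and velocity to a target in finite time is standard in coupling by change of measure \cite{GW}. For Markov processes, \cite{HMS,KS} deduce uniqueness from couplings whose marginals are modified in this way, and \cite{KS} requires absolute continuity in one direction only, as we do. The integration by parts in Proposition~\ref{prop:tail} is taken from \cite{HMN}.

Our contribution, apart from the counterexample, is to apply Hopf's argument to an explicit splice of the two given solutions. As a result we never solve an initial value problem, construct a Markov process or pass to ergodic components.

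\subsection{Paper overview}
Section~\ref{sec:assumptions} gives the definitions, and Section~\ref{sec:path} introduces the noise map and the splice. In Section~\ref{sec:unique} we state the theorem and deduce it from two propositions, which are proved in Section~\ref{sec:proofs}. Appendix~\ref{sec:counter} contains the counterexample and is not used in the proof of the theorem.

\section{Assumptions and solutions}\label{sec:assumptions}

Throughout, $U\in C^2(\R)$ and $K\in C([0,\infty))$. We give $C(\R)$ and $C^1(\R)$ their usual Polish topologies and write $v=\dot x$. Let $\X$ be the set of $x\in C^1(\R)$ for which the limit
\[
m_x(t)=\lim_{R\to\infty}\int_{-R}^0K(t-r)\dot x(r)\,dr
\]
exists locally uniformly in $t\ge0$. The set $\X$ and the map $x\mapsto m_x$ are Borel, and both involve only the past $x^-:=x|_{(-\infty,0]}$. For $x\in\X$ and $t\ge0$, the memory term in \eqref{eq:GLE} is
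\[
(K*\dot x)(t)=m_x(t)+\int_0^tK(t-r)\dot x(r)\,dr .
\]

\begin{definition}\label{def:sol}
A \emph{stationary solution} is a random element $(x,F)$ of $C^1(\R)\times C(\R)$ with the following properties.
\begin{enumerate}
\item Its law is invariant under the time shifts $\theta_t$, and $F$ is centered Gaussian with covariance \eqref{eq:cov}.
\item Almost surely $x\in\X$, and \eqref{eq:GLE} holds for $t\ge0$, where $W$ is a standard Brownian motion for the filtration $\sigma(F,x|_{(-\infty,t]})$, $t\ge0$.
\end{enumerate}
\end{definition}

Thus the future increments of $W$ are independent of $F$ and the past of $x$. This is the meaning of a stationary solution of the skew dynamics in \cite[Sections 3.2, 3.4 and 4.1]{HMN}.

\begin{remark}
In \cite{HMN} the memory integral is required to converge absolutely. Such paths lie in $\X$, since \eqref{eq:HMN} gives $K(t-r)\le\widetilde K(t)K(-r)$ for $r\le0\le t$. We allow improper integrals because absolute convergence is impossible for a stationary solution when $K\ge0$ is not integrable. Indeed, $v\not\equiv0$, so $\P(|v(0)|>\delta)>2\delta$ for some $\delta>0$. If the event $A=\{\int_0^\infty K(r)|v(-r)|\,dr\le M\}$ has probability at least $1-\delta$, then
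$M\ge\int_0^\infty K(r)\,\E[|v(-r)|1_A]\,dr\ge\delta^2\int_0^\infty K$.
\end{remark}

Our decay condition is the following.

\begin{assumption}\label{as:K}
$K\in C^1([0,\infty))$, and for some $\alpha>1/2$ and $C>0$,
\[
|K(t)|+\int_t^\infty|K'(s)|\,ds\le C(1+t)^{-\alpha}\quad\text{for all }t\ge0 .
\]
\end{assumption}

\begin{remark}
Suppose that $K$ satisfies \eqref{eq:HMN}. If $K$ is eventually monotone, the integral above equals $K(t)$ for large $t$, so Assumption~\ref{as:K} holds. This includes the sums of exponentials in \cite{GHMN,HMN}. If instead $K$ satisfies \eqref{eq:Kprime}, the assumption holds with $\alpha-\eps$ in place of $\alpha$ for every small $\eps>0$. The inequality $\varrho<\alpha-1/2$ is strict, so no value of $\varrho$ is lost.
\end{remark}

\section{Structures on path space}\label{sec:path}

\subsection{The noise map}
Solving \eqref{eq:GLE} for the Brownian motion gives $W=\W(x,F)$, where for $(x,f)\in\X\times C(\R)$ and $t\ge0$ we set
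\begin{equation}\label{eq:W}
\sqrt2\,\W_t(x,f)=\dot x(t)-\dot x(0)+\int_0^t\big[\dot x+U'(x)+K*\dot x-f\big](s)\,ds .
\end{equation}

\begin{lemma}\label{lem:inj}
The map $\Psi(x,f)=(x^-,f,\W(x,f))$ is injective on $\X\times C(\R)$ and sends Borel sets to Borel sets.
\end{lemma}

\begin{proof}
Suppose that $\Psi(x,f)=\Psi(\tilde x,f)$. Then $d=x-\tilde x$ vanishes on $(-\infty,0]$ and $m_x=m_{\tilde x}$. Since $U'$ is locally Lipschitz and $|d(t)|\le\int_0^t|\dot d|$, formula \eqref{eq:W} gives $|\dot d(t)|\le C_T\int_0^t|\dot d|$ on each interval $[0,T]$. By Gr\"onwall's inequality, $d=0$. The second claim is the Lusin--Souslin theorem: an injective Borel map between standard Borel spaces sends Borel sets to Borel sets \cite[Corollary 15.2]{Kechris}.
\end{proof}

\subsection{The splice}
Fix a smooth function $\chi$ equal to $1$ near $0$ and to $0$ on $[1,\infty)$. The \emph{splice} of $x_1,x_2\in\X$ is the path $y=x_1+\eta$, where
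\begin{equation}\label{eq:eta}
\eta(t)=\begin{cases}x_2(t)-x_1(t),&t\le0,\\[2pt]
\chi(t)\big[x_2(0)-x_1(0)+t\,(\dot x_2(0)-\dot x_1(0))\big],&t\ge0.\end{cases}
\end{equation}
It is continuously differentiable and satisfies
\begin{equation}\label{eq:ends}
y=x_2\ \text{ on }(-\infty,0],\qquad y=x_1\ \text{ on }[1,\infty).
\end{equation}
In particular, $y\in\X$ and $m_y=m_{x_2}$.

\section{Uniqueness of stationary solutions}\label{sec:unique}

Part (a) of the following result is the corrected form of \cite[Theorem 4.3]{HMN}. Part (b) applies to every kernel satisfying \eqref{eq:HMN} with $\alpha>1/2$.

\begin{theorem}\label{thm:main}
Let $U\in C^2(\R)$.
\begin{enumerate}
\item[(a)] Suppose that Assumption~\ref{as:K} holds and $0<\varrho<\alpha-1/2$. Then all stationary solutions $(x,F)$ that satisfy \eqref{eq:growth} almost surely have the same law.
\item[(b)] Suppose only that $K$ is continuous and square integrable. Then all stationary solutions $(x,F)$ with $m_x\in L^2(0,\infty)$ almost surely have the same law.
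\end{enumerate}
\end{theorem}

The proof rests on two propositions. The first reduces (a) to (b).

\begin{proposition}\label{prop:tail}
Suppose that Assumption~\ref{as:K} holds and $0<\varrho<\alpha-1/2$. If $x\in C^1(\R)$ satisfies \eqref{eq:growth}, then $x\in\X$ and $m_x\in L^2(0,\infty)$.
\end{proposition}

\begin{proposition}\label{prop:splice}
In the setting of Theorem~\ref{thm:main}(b), let $(x_1,F)$ and $(x_2,F)$ be two such solutions, with $x_1$ and $x_2$ conditionally independent given $F$. Then their splice $y$ satisfies $\Law(y,F)\ll\Law(x_2,F)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assumption~\ref{as:K} implies $K\in L^2(0,\infty)$, so by Proposition~\ref{prop:tail} it suffices to prove (b). Take two solutions. Their forcings have the same law, so we may first sample $F$ and then sample $x_1$ and $x_2$ independently from their conditional laws. Let $y$ be the splice.

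Let $\phi(x,f)$ be a bounded Borel function that depends only on a bounded time interval, and put
\[
\phi^\pm=\limsup_{N\to\infty}\frac1N\sum_{n=1}^N\phi\circ\theta_{\pm n}.
\]
Under any shift-invariant law, Birkhoff's theorem identifies both $\phi^+$ and $\phi^-$ with the conditional expectation of $\phi$ given the $\theta_1$-invariant sets. Hence $\phi^+=\phi^-$ almost surely under $\Law(x_2,F)$. By Proposition~\ref{prop:splice}, the same is true under $\Law(y,F)$. With \eqref{eq:ends}, this gives
\[
\phi^+(x_1,F)=\phi^+(y,F)=\phi^-(y,F)=\phi^-(x_2,F)\quad\text{almost surely}.
\]
Taking expectations yields $\E\phi(x_1,F)=\E\phi(x_2,F)$. Such functions $\phi$ determine the law.
\end{proof}

\section{Proofs of Proposition~\ref{prop:tail} and Proposition~\ref{prop:splice}}\label{sec:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
Summing over the ranges $2^k\le(1+s)/(1+t)<2^{k+1}$, $k\ge0$, we obtain from Assumption~\ref{as:K} that
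\[
\int_t^\infty|K'(s)|(1+s)^\varrho\,ds\le C(1+t)^{\varrho-\alpha}.
\]
Integration by parts gives
\[
\int_{-R}^0K(t-r)\dot x(r)\,dr=K(t)x(0)-K(t+R)x(-R)+\int_t^{t+R}K'(s)x(t-s)\,ds .
\]
By \eqref{eq:growth}, $|x(t-s)|\le C_x(1+s)^\varrho$ for $s\ge t\ge0$. The right side therefore converges as $R\to\infty$, uniformly in $t\ge0$, and $|m_x(t)|\le C_x'(1+t)^{\varrho-\alpha}$. This is square integrable because $\alpha-\varrho>1/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:splice}]
By conditional independence, $W=\W(x_1,F)$ remains a Brownian motion for the larger filtration $\G_t=\sigma(F,x_2,x_1|_{(-\infty,t]})$. By \eqref{eq:W} and \eqref{eq:eta}, we have $\W_t(y,F)=W(t)+\int_0^th$, where
\[
\sqrt2\,h(t)=\big[\ddot\eta+\dot\eta+U'(y)-U'(x_1)\big](t)+\int_0^tK(t-r)\dot\eta(r)\,dr+m_{x_2}(t)-m_{x_1}(t).
\]
The process $h$ is continuous on $[0,\infty)$ and adapted to $(\G_t)$. The bracket vanishes for $t\ge1$. The integral has $L^2$ norm at most $\|K\|_2\int_0^1|\dot\eta|$. The last two terms are in $L^2$ by hypothesis. Hence $\int_0^\infty h^2<\infty$ almost surely.

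Put $Z=(x_2^-,F)$, which is $\G_0$-measurable, and let $\lambda$ be the product of $\Law(Z)$ with Wiener measure. By Definition~\ref{def:sol}, $\Psi(x_2,F)$ has law $\lambda$. Let $A\subset\X\times C(\R)$ be a Borel set with $\P((x_2,F)\in A)=0$. By Lemma~\ref{lem:inj}, $\Psi(A)$ is Borel and $\lambda(\Psi(A))=0$.

Let $h_n=h1_{[0,\tau_n]}$, where $\tau_n=\inf\{t:\int_0^th^2\ge n\}$. Since $\int_0^\infty h_n^2\le n$, the theorems of Novikov and Girsanov \cite[Chapter VIII, \S1]{RY} apply. They show that
\[
d\P_n=\exp\Big(-\int_0^\infty h_n\,dW-\frac12\int_0^\infty h_n^2\,dt\Big)\,d\P
\]
is a probability measure, equivalent to $\P$ and equal to it on $\G_0$, under which $W+\int_0^\cdot h_n$ is a $(\G_t)$-Brownian motion. So $(Z,W+\int_0^\cdot h_n)$ has law $\lambda$ under $\P_n$, and therefore lies outside $\Psi(A)$ with $\P$-probability one. Almost surely $h_n=h$ for all large $n$. Thus
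\[
\Psi(y,F)=\Big(Z,\,W+\int_0^\cdot h\Big)\notin\Psi(A)\quad\text{almost surely},
\]
that is, $\P((y,F)\in A)=0$.
\end{proof}

\appendix

\section{A counterexample without the derivative bound}\label{sec:counter}

\begin{proposition}\label{prop:counter}
Let $U(x)=x^2/2$. There is a smooth covariance kernel $K>0$, with $|K'|\le K$ and $K(t)=O(t^{-2})$, for which \eqref{eq:GLE} has two stationary solutions with different laws. Almost surely, both satisfy \eqref{eq:growth} with $\varrho=4/3$, and $\int_{-\infty}^tK(t-r)|v(r)|\,dr<\infty$ for every $t$.
\end{proposition}

The bound $|K'|\le K$ makes $\log\widetilde K$ finite and Lipschitz. So \eqref{eq:HMN} holds with $\alpha=2$, and $4/3<\alpha-1/2$. All the stated hypotheses of \cite[Theorem 4.3]{HMN} are therefore met.

\begin{proof}
Extend $K$ by zero to negative times and write $Lu=\ddot u+\dot u+u+K*\dot u$, so that \eqref{eq:GLE} reads $Lx=F+\sqrt2\,\dot W$. We construct $K$ together with a nonzero stationary solution of $Lz=0$. The latter is built from periodic functions $u_j$, each much larger than the one before but concentrated on a much smaller fraction of the time axis. The $j$th block of $K$ converts $u_j$ into the force that sustains $u_{j-1}$.

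Let $\beta=1/\cosh$. Then $|\beta'|\le\beta$, $\int\beta=\pi$, and $\widehat\beta$ is smooth and positive. Let $\B$ be the space of real Schwartz functions whose Fourier transforms are supported in $\{1\le|\omega|\le2\}$. The map $g\mapsto\beta*g'$ is a bijection of $\B$. We write
\[
\|g\|_*=\sup_{t\in\R}\frac{|g(t)|}{(1+|t|)^{4/3}},\qquad [b]_P=\sum_{i\in\Z}b(\cdot-iP).
\]

\smallskip\noindent\emph{Step 1: One block.}
Fix an integer $Q\ge1$ and a continuous function $b$ that decays faster than every power. For an integer $n\ge2$, put $P=n^4Q$ and
\[
k=P^{-2}\sum_{l=n^4}^{2n^4-1}\beta(\cdot-lQ),\qquad Sb=P^2n^{-3}\sum_{m=0}^{n^3-1}b(\cdot-mQ).
\]
For each $m$, the points $(l+m)Q+iP$ run through $Q\Z$ exactly once. Hence
\begin{equation}\label{eq:comb}
k*[Sb]_P=[\beta*b]_Q .
\end{equation}
Let $D(t)$ be the distance from $t$ to $[0,n^3Q]+P\Z$. The decay of $b$ gives $|[Sb]_P|\le Cn^5(1+D)^{-4/3}$, with $C$ independent of $n$. If $\zeta$ is uniform modulo $P$, then $D(\zeta)\ge n^{3.9}$ with probability tending to one. On this event, the inequality $1+D(\zeta)\le(1+|t|)(1+D(t+\zeta))$ gives $\|[Sb]_P(\cdot+\zeta)\|_*\le Cn^{-0.2}$. Thus, as $n\to\infty$,
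\begin{equation}\label{eq:small}
\|[Sb]_P\|_\infty=O(n^5),\qquad \|[Sb]_P(\cdot+\zeta)\|_*\to0\ \text{ in probability}.
\end{equation}

\smallskip\noindent\emph{Step 2: Induction.}
We choose periods $P_j$, functions $\psi_j\in\B$ and exponentially decaying kernels $K_j\ge0$. Let $L_j$ be the operator $L$ with kernel $K_0+\dots+K_j$. Define $T_j\colon\B\to\B$ by $\beta*(T_j\psi)'=L_{j-1}\psi$, and set
\[
u_j=[\psi_j]_{P_j},\qquad g_j=T_j\psi_j,\qquad w_j=[\beta*|g_j'|]_{P_j}.
\]
Start with $P_1=4$ and $\widehat\psi_1(\pi/2)\ne0$, so that $u_1$ is a nonzero sinusoid. Fix a small $\eps>0$, and put $K_0=\eps\beta1_{[0,\infty)}$ and $K_1=0$. For $j\ge2$, apply Step 1 with $Q=P_{j-1}$ and set
\[
P_j=P,\qquad k_j=k,\qquad K_j(t)=\big(k(t)+k(-t)\big)1_{\{t\ge0\}},\qquad\psi_j=-Sg_{j-1}.
\]
By \eqref{eq:comb},
\begin{equation}\label{eq:cancel}
k_j*\dot u_j=-L_{j-2}u_{j-1},\qquad k_j*|\dot u_j|\le w_{j-1}.
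\end{equation}
Write $a_j=|u_j|+|\dot u_j|+|\ddot u_j|+w_j+\sum_{i<j}K_i*|\dot u_j|$ and $\eps_j=2^{-j}\eps$. We take $n$ so large that
\begin{gather}
\P\big(\|a_j(\cdot+\zeta)\|_*>\eps_j\big)\le\eps_j,\label{eq:c1}\\
\|K_j\|_1\Big(1+\sum_{1\le i<j}\|\dot u_i\|_\infty\Big)+\|K_j-k_j\|_1\|\dot u_j\|_\infty\le\eps_j.\label{eq:c2}
\end{gather}
To see that \eqref{eq:c1} can be achieved, apply \eqref{eq:small} to each term of $a_j$. For the first three, take $b=g_{j-1},g_{j-1}',g_{j-1}''$. The map $T_j$ commutes with translations and does not depend on $n$, so $w_j\le[Sb]_P$ with the fixed function $b=\beta*|(T_jg_{j-1})'|$. For the last term, convolution with each earlier $K_i$ is bounded in $\|\cdot\|_*$. Condition \eqref{eq:c2} can be achieved because $\|K_j\|_1=\pi n^4P^{-2}\to0$, $\|K_j-k_j\|_1=O(e^{-P})$ and $\|\dot u_j\|_\infty=O(n^5)$.

\smallskip\noindent\emph{Step 3: The kernel.}
Let $K=\sum_jK_j$, so that $\|K\|_1\le3\eps$. Its even extension is $\beta*\kappa$, where $\kappa$ is a symmetric positive measure on $\Z$. This measure has mass $\eps$ at $0$ and mass at most $4p^{-2}$ at each $p\ne0$. It follows that $K$ is smooth and positive on $[0,\infty)$, with $|K'|\le K$ and $K(t)=O(t^{-2})$. By \eqref{eq:c2}, the mass of $\kappa$ away from $0$ is less than $\eps$. So $\widehat\kappa>0$, and $K(|t|)$ is a covariance function.

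\smallskip\noindent\emph{Step 4: An approximate solution.}
Choose random phases $\zeta_j$, uniform modulo $P_j$, with $\zeta_j\equiv\zeta_{j-1}$ modulo $P_{j-1}$. Adding the same real number to all phases preserves their joint law. From now on $u_j,w_j,a_j$ denote the translates by $\zeta_j$. These processes are jointly stationary, and \eqref{eq:cancel} still holds.

By \eqref{eq:c1} and the Borel--Cantelli lemma, $\sum_j\|a_j\|_*<\infty$ almost surely. Hence $u=\sum_ju_j$ is a stationary $C^2$ process with $\|u\|_*<\infty$. The series $\sum_{i,j}K_i*|\dot u_j|$ also converges locally uniformly. Indeed, the terms with $i<j$ are part of $a_j$, those with $i>j$ are controlled by \eqref{eq:c2}, and $K_j*|\dot u_j|\le w_{j-1}+\eps_j$ for $j\ge2$. So $K*|\dot u|$ is finite everywhere and we may rearrange the series for $Lu$. The identity in \eqref{eq:cancel} cancels every term $L_{j-1}u_j$ and leaves
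\[
Lu=\sum_{j\ge2}(K_j-k_j)*\dot u_j+\sum_{i>j\ge1}K_i*\dot u_j .
\]
By \eqref{eq:c2}, $\|Lu\|_\infty\le\eps$.

\smallskip\noindent\emph{Step 5: Two solutions.}
Let $G$ be the causal Green function of $\partial_t^2+\partial_t+1$. We take $\eps$ small enough that $\|G'\|_1\|K\|_1\le1/2$. Then $\Gamma=\sum_{m\ge0}(-G'*K)^{*m}*G$ is a causal Green function of $L$, with $\Gamma,\Gamma'\in L^1\cap L^\infty$ and $\|\Gamma\|_1\le2\|G\|_1$. The stationary process $z=u-\Gamma*Lu$ satisfies
\[
Lz=0,\qquad\|z\|_*<\infty,\qquad K*|\dot z|<\infty .
\]
By \eqref{eq:c1}, $|z(0)-u_1(0)|\le(1+2\|G\|_1)\eps$ with probability at least $1-\eps$. The sinusoid $u_1$ does not depend on $\eps$, so $\P(z(0)\ne0)>0$ if $\eps$ was chosen small enough.

Take $F$ and a two-sided Brownian motion $W$, independent of each other and of the phases. The process
\[
x(t)=\int_{-\infty}^t\Gamma(t-s)\big(F(s)\,ds+\sqrt2\,dW(s)\big)
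\]
is a stationary Gaussian solution. Since $K\in L^1$ and $\E|\dot x(0)|<\infty$, almost surely $K*|\dot x|$ is finite at all integer times, and then at all times because $|K'|\le K$. Since $\E\sup_{[0,1]}|x|\le\E|x(0)|+\E|\dot x(0)|<\infty$, the Borel--Cantelli lemma gives $\|x\|_*<\infty$.

Thus $x$ and $x+z$ are both stationary solutions with the required properties. The variable $z(0)$ is independent of $x(0)$ and is not almost surely zero, and the characteristic function of $x(0)$ never vanishes. Hence $x(0)$ and $x(0)+z(0)$ have different laws.
\end{proof}

\end{document}
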